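\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dmu}{\,d\mu}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Classification of John--Nirenberg spaces]
{Classification of John--Nirenberg spaces in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the John--Nirenberg spaces obtained in a doubling metric measure
space by measuring oscillation with medians or with integral averages, over
disjoint or overlapping balls. For BMO these choices do not matter. We show
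that for $JN_p$ they do. The median-type space is strictly larger than the
integral-type space on every Cantor set in the line, and in every geodesic
space after an arbitrarily small bi-Lipschitz change of the metric. Hence the
Boman condition in Myyryl\"ainen's equivalence theorem cannot be dropped. With
overlapping balls the two spaces differ whenever there are no isolated points,
and under the same assumption $JN_p\neq L^p$. In geodesic spaces we determine
all inclusions between the integral-type spaces, and for disjoint balls we
prove the equivalence with medians in the optimal range $0<s\le 1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Besides the space BMO, John and Nirenberg~\cite{JN} considered the functions
for which the sums
\[
\sum_i |Q_i|\Big(\frac1{|Q_i|}\int_{Q_i}|f-f_{Q_i}|\,dx\Big)^p
\]
over pairwise disjoint cubes are uniformly bounded. These functions form the
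space $JN_p$, $1<p<\infty$, which lies between $L^p$ and weak $L^p$. It differs
from weak $L^p$ by an example in~\cite{ABKY}, and from $L^p$ by a construction
of Dafni, Hyt\"onen, Korte and Yue~\cite{DHKY}; see also~\cite{Takala}. These
examples are Euclidean.

Much of the usefulness of BMO comes from the stability of its definition. In
any doubling metric measure space we may use $L^q$ averages, dilate the balls
or pass to a bi-Lipschitz equivalent metric without changing the space. By the
John--Str\"omberg theorem~\cite{John,Stromberg,ST}, we may even replace
averages by $s$-medians with small $s$. In $\R^n$ every $s\le1/2$ is allowed.

For $JN_p$ only part of this is known. The space $JN_{p,q}$ defined with $L^q$
averages on cubes does not depend on $q\in[1,p)$, see~\cite{DHKY}.
Myyryl\"ainen~\cite{M} introduced the median-type space $JN_{p,0,s}$. Building
on~\cite{ABKY,BKM,HMV,MS}, he proved that $JN_{p,0,s}=JN_{p,q}$ for $0<q<p$,
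provided that all balls are Boman sets with uniform parameters and $s$ is below
a threshold depending on the doubling constant. Moreover, two definitions of
$JN_p$ are in use in metric spaces. The balls are disjoint
in~\cite{BKM,MS,M}, whereas in~\cite{ABKY} only the concentric balls of one
fifth the radius have to be disjoint. This leaves several basic questions. Is
the Boman condition needed? How large can $s$ be? Do the two definitions agree?
Is $JN_p$ different from $L^p$ beyond the Euclidean setting? We answer all four.

To treat the variants together, let $JN^\lambda_{p,q}$ and
$JN^\lambda_{p,0,s}$ be the spaces in which the balls $B_i$ are disjoint and
the oscillation is measured on $\lambda B_i$. Thus $\lambda=1$ is the
definition of~\cite{M}, and $\lambda=5$ corresponds to that of~\cite{ABKY}. Our
first main result (Theorem~\ref{thm:classification}) states that in every
geodesic space with a doubling measure, and for $0<q,q'<p$,
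\begin{align*}
JN^\lambda_{p,q}\subset JN^{\lambda'}_{p,q'}
&\iff \lambda'\le1,\ \text{ or }\ \lambda'\le\lambda\text{ and }q'\le q,\\
JN^\lambda_{p,0,s}\subset JN^{\lambda'}_{p,q'}
&\iff \lambda'\le1 .
\end{align*}
Hence there is a single space for $\lambda\le1$, while the spaces
$JN^\lambda_{p,q}$ with $\lambda>1$ are all different. In particular, the two
definitions disagree already on the real line. The positive part rests on a
John--Nirenberg inequality for $s=1/2$ (Theorem~\ref{thm:JN}), which is the
largest possible value. The dependence on $q$ for $\lambda>1$ occurs in every
doubling space without isolated points (Theorem~\ref{thm:spike}). It follows
that $JN_p\ne L^p$ in every such space.

Our second main result is that the John--Str\"omberg theorem for $JN_p$ is
false in general doubling spaces, even with disjoint balls. On every Cantor set
in the line, with any doubling measure, the spaces $JN_{p,q}$ decrease strictly
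in $q$ and are strictly smaller than $JN_{p,0,s}$ for all $s$
(Corollary~\ref{cor:cantor}). The same happens in every geodesic space,
including $\R^n$, after a bi-Lipschitz change of the metric with constant
arbitrarily close to one (Theorem~\ref{thm:perturbation}). Thus the Boman
condition cannot be replaced by Ahlfors regularity, quasiconvexity or a
Poincar\'e inequality.

All counterexamples come from one construction (Theorem~\ref{thm:construction}).
The $JN_p$ condition holds when the oscillations on all balls are controlled by
one finite measure, and in geodesic spaces the converse is also true
(Theorem~\ref{thm:measure}). We build infinitely many generations of bumps that
share the same unit of controlling mass, and we move this mass away from the
balls that detect the bumps in a stronger norm. Generations of tall and narrow
bumps were used on the line in~\cite{DHKY}. They were used again by Dafni,
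Gibara and Takala~\cite{DGT}, whose results include the unboundedness of the
maximal operator on $JN_p$. Moving a measure from one generation to the next
frees the construction from explicit geometry. We do not give a necessary and
sufficient geometric condition for the equivalence at $\lambda=1$, and we do
not classify the inclusions into median-type spaces with $\lambda>1$.

\section{Preliminaries}

Throughout, $1<p<\infty$, the metric space $(X,d)$ has at least two points, and
$\mu$ is a Borel regular measure with $0<\mu(2B)\le c_\mu\mu(B)<\infty$ for all
balls $B$. Balls are open and come with a center and a radius $r_B$, and
$\lambda B$ is the concentric ball of radius $\lambda r_B$. Functions are
measurable and finite almost everywhere. The constants $c,C>0$ depend only on
$c_\mu$ and on fixed parameters such as $p$, $q$ and $\lambda$. We call $X$
\emph{geodesic} if it is complete and any two points are joined by a curve
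whose length equals their distance.

We use the following standard facts; see~\cite{BB,Heinonen}. Intersecting balls
with comparable radii have comparable measures. Bounded sets are totally
bounded. The 5-covering theorem and the Lebesgue density theorem hold. A point
$x$ that is not isolated has measure zero, since infinitely many of the balls
$B(y,d(x,y)/2)$ with $y$ near $x$ are disjoint and each has measure at least
$c\mu(\{x\})$.

For $0<q<p$, let
\[
M_qg(x)=\sup_{B\ni x}\Big(\frac1{\mu(B)}\int_B|g|^q\dmu\Big)^{1/q}.
\]
The maximal function theorem gives $\|M_qg\|_p\le C\|g\|_p$ and
$\mu(\{M_qg>t\})\le Ct^{-q}\|g\|_q^q$. Integrating the latter estimate against
$pt^{p-1}\,dt$ over $0<t<m^{-1/q}\|g\|_q$, we obtain
\begin{equation}\label{eq:tail}
\int_X\min\big\{M_qg,\;m^{-1/q}\|g\|_q\big\}^p\dmu\le Cm^{1-p/q}\|g\|_q^p,
\qquad m>0.
\end{equation}
In particular, the right-hand side bounds $\int_E(M_qg)^p\dmu$ if every ball
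that meets both $E$ and $\{g\ne0\}$ has measure at least $m$.

We say that $X$ has \emph{null spheres} if $\mu(\{y:d(x,y)=r\})=0$ for all
$x\in X$ and $r>0$. The next lemma is well known; see~\cite{Buckley} for a
quantitative version.

\begin{lemma}\label{lem:spheres}
A geodesic space has null spheres. If $X$ has null spheres and $\nu\ll\mu$ is
finite on balls, then $(x,r)\mapsto\nu(B(x,r))$ is continuous on
$X\times(0,\infty)$.
\end{lemma}

\begin{proof}
Let $d(x,y)=r$ and $0<t<r$. If $v$ is the point at distance $t$ from $y$ on a
geodesic to $x$, then $B(v,t)\subset B(x,r)\cap B(y,2t)$. Hence the sphere has
no density points. The second claim follows from dominated convergence.
\end{proof}

As in~\cite{M}, the maximal $s$-median of $f$ over a ball $B$ is
\[
m_f^s(B)=\inf\{a\in\R:\mu(\{x\in B:f(x)>a\})<s\mu(B)\}.
\]

\section{Definition and properties of $JN^\lambda_{p,q}$ and $JN^\lambda_{p,0,s}$}

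For $0<q<p$ and $0<s\le1/2$, the integral and median oscillations are
\[
\omega_q(f,B)=\inf_{b\in\R}\Big(\frac1{\mu(B)}\int_B|f-b|^q\dmu\Big)^{1/q},
\qquad
\omega_{0,s}(f,B)=\inf_{b\in\R}m^s_{|f-b|}(B).
\]

\begin{definition}
Let $\Omega\subset X$ be open and $\lambda>0$. The space
$JN^\lambda_{p,q}(\Omega)$ consists of the functions $f$ for which
\[
\|f\|^p_{JN^\lambda_{p,q}(\Omega)}
=\sup\sum_i\mu(B_i)\,\omega_q(f,\lambda B_i)^p<\infty .
\]
Here the supremum is over all finite families of pairwise disjoint balls with
$B_i\cup\lambda B_i\subset\Omega$. Replacing $\omega_q$ by $\omega_{0,s}$
defines $JN^\lambda_{p,0,s}(\Omega)$. We omit $\lambda$ when $\lambda=1$, and
write $JN_p=JN_{p,1}$.
\end{definition}

The $p$th powers of these seminorms are superadditive over disjoint open sets.
The space attached to a ball $B_0$ in~\cite{ABKY} contains $JN^5_{p,1}(11B_0)$
and is contained in $JN^5_{p,1}(B_0)$. Our counterexamples belong to one space
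on all of $X$ and fail to belong to another on a prescribed open set, so they
apply to that definition as well.

We record three elementary inequalities. If $\lambda\ge1$, then
\begin{equation}\label{eq:max}
\omega_q(g,\lambda B)\le M_qg(x)\qquad\text{for all }x\in B.
\end{equation}
If $g=0$ on $E_0\subset B$ and $g=h>0$ on $E_1\subset B$, then
\begin{equation}\label{eq:two}
\omega_q(g,B)\ge\frac h2\Big(\frac{\min\{\mu(E_0),\mu(E_1)\}}{\mu(B)}\Big)^{1/q},
\end{equation}
because every constant is at distance at least $h/2$ from $0$ or from $h$.
Finally, if $0<\kappa\le\min\{1,q\}$ and $\sum_ng_n$ converges in $L^q(B)$, then
\begin{equation}\label{eq:triangle}
\omega_q\Big(\sum_ng_n,B\Big)^\kappa\le\sum_n\omega_q(g_n,B)^\kappa .
\end{equation}

\begin{lemma}\label{lem:inclusions}
The following inclusions hold in every open set, with the corresponding
estimates for the seminorms.
\begin{enumerate}[(i)]
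\item If $q\le q'$ and $s\le s'$, then
$JN^\lambda_{p,q'}\subset JN^\lambda_{p,q}\subset JN^\lambda_{p,0,s}
\subset JN^\lambda_{p,0,s'}$.
\item If $\lambda'\le\lambda$, then $JN^\lambda_{p,q}\subset JN^{\lambda'}_{p,q}$
and $JN^\lambda_{p,0,s}\subset JN^{\lambda'}_{p,0,s}$.
\item $L^p\subset JN^\lambda_{p,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequalities of H\"older and Chebyshev give
$s^{1/q}\omega_{0,s}\le\omega_q\le\omega_{q'}$, and clearly
$\omega_{0,s'}\le\omega_{0,s}$.

(ii) If the balls $B_i$ are admissible for $\lambda'$, then the balls
$(\lambda'/\lambda)B_i$ are admissible for $\lambda$ and have comparable
measures. The oscillations are taken over the same balls $\lambda'B_i$.

(iii) By (ii) we may assume that $\lambda\ge1$. Extend the function by zero,
and use~\eqref{eq:max} and the boundedness of $M_q$ on $L^p$.
\end{proof}

\section{John--Nirenberg lemma for $JN^\lambda_{p,0,1/2}$ in geodesic spaces}

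In this section $X$ is geodesic and $0<\lambda\le1$. We cover level sets by
balls in which they have density exactly one half, a device that goes back to
Str\"omberg's work on BMO~\cite{Stromberg}. Since the balls can be chosen
inside the given ball, no chaining argument is needed.

\begin{lemma}\label{lem:cover}
Let $B_0=B(x_0,r_0)$, and let $E\subset B_0$ be measurable with
$\mu(E\cap\lambda B_0)\le\frac12\mu(\lambda B_0)$. Then there are countably many
pairwise disjoint balls $B_i\subset B_0$ such that
\[
\mu(E\cap\lambda B_i)=\tfrac12\mu(\lambda B_i)
\qquad\text{and}\qquad
\mu(E)\le C_0\sum_i\mu(\lambda B_i),
\]
where $C_0$ depends only on $c_\mu$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $x\in E$ be a density point of $E$. Let $\gamma$ be a unit speed geodesic
from $x$ to $x_0$, continued by $\gamma(t)=x_0$ for $t\ge d(x,x_0)$. For
$0<t\le r_0$, the ball $B_t=B(\gamma(t),t)$ satisfies $B_t\subset B_0$ and
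$x\in2B_t$. The density of $E$ in $\lambda B_t$ is continuous in $t$ by
Lemma~\ref{lem:spheres}, and it is at most $1/2$ for $t=r_0$. It tends to $1$
as $t\to0$, because $\lambda B_t\subset B(x,2t)$ and these balls have
comparable measures. Hence it equals $1/2$ for some $t=t(x)$. We apply the
5-covering theorem to the balls $2B_{t(x)}$ and use doubling.
\end{proof}

\begin{theorem}\label{thm:JN}
Let $f\in JN^\lambda_{p,0,1/2}(B_0)$ for a ball $B_0$, and let
$m=m_f^{1/2}(\lambda B_0)$. Then
\[
\mu(\{x\in B_0:|f(x)-m|>t\})
\le Ct^{-p}\|f\|^p_{JN^\lambda_{p,0,1/2}(B_0)},\qquad t>0,
\]
where $C$ depends only on $p$, $c_\mu$ and $\lambda$.
\end{theorem}

\begin{proof}
We may assume that $m=0$. Then each of the sets $\{f>0\}$ and $\{f<0\}$
occupies at most half of $\lambda B_0$. By symmetry it suffices to estimate
$F(t)=\mu(\{x\in B_0:f>t\})$. Denote the seminorm of $f$ by $K$.

Let $\tau,\varepsilon>0$, and apply Lemma~\ref{lem:cover} to
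$E=\{x\in B_0:f>\tau\}$. The balls with
$\omega_{0,1/2}(f,\lambda B_i)\ge\varepsilon$ have total measure at most
$K^p\varepsilon^{-p}$. For any other ball there is $b\in\R$ such that
$|f-b|\le\varepsilon$ on more than half of $\lambda B_i$. This portion of
$\lambda B_i$ meets both $E$ and its complement, so $|b-\tau|\le\varepsilon$.
Thus $|f-\tau|\le2\varepsilon$ on more than half of $\lambda B_i$. As the balls
are disjoint,
\begin{equation}\label{eq:good}
F(\tau)\le C_0K^p\varepsilon^{-p}
+2C_0\,\mu(\{x\in B_0:|f-\tau|\le2\varepsilon\}).
\end{equation}

Fix an integer $N\ge2^{p+2}C_0$. Given $t>0$, let $\varepsilon=t/(5N)$ and
$\tau_j=t+(j-\frac12)t/N$ for $j=1,\dots,N$. The intervals
$[\tau_j-2\varepsilon,\tau_j+2\varepsilon]$ are disjoint and lie in $(t,2t)$.
Averaging~\eqref{eq:good} over $\tau=\tau_j$ gives
\[
F(2t)\le C_0(5N)^pK^pt^{-p}+2^{-p-1}F(t).
\]
The quantity $\Phi(T)=\sup_{0<t\le T}t^pF(t)$ is finite, and we have shown that
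\[
\Phi(T)\le\Phi(2T)\le C_0(10N)^pK^p+\tfrac12\Phi(T).
\]
Hence $\Phi(T)\le2C_0(10N)^pK^p$ for all $T>0$.
\end{proof}

No such estimate holds for $s>1/2$, since then all median oscillations of a
function with two values vanish.

\begin{corollary}\label{cor:same}
In every open set $\Omega$, the spaces $JN^\lambda_{p,q}(\Omega)$ and
$JN^\lambda_{p,0,s}(\Omega)$ with $0<\lambda\le1$, $0<q<p$ and $0<s\le1/2$ all
coincide with $JN_p(\Omega)$, and the seminorms are comparable.
\end{corollary}

\begin{proof}
Let $B\subset\Omega$ be a ball. Integrating against $qt^{q-1}\,dt$ the minimum
of $\mu(B)$ and the bound in Theorem~\ref{thm:JN}, we get
\begin{equation}\label{eq:local}
\mu(B)\,\omega_q(f,B)^p\le C\|f\|^p_{JN^\lambda_{p,0,1/2}(B)}.
\end{equation}
Superadditivity gives $JN^\lambda_{p,0,1/2}(\Omega)\subset JN_{p,q}(\Omega)$,
and Lemma~\ref{lem:inclusions} gives the remaining inclusions.
\end{proof}

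The next theorem explains the form of our construction. We do not claim it as
new in $\R^n$, where it is closely related to a duality theorem of
Shaabani~\cite{Shaabani}. Cs\"ornyei~\cite{Csornyei} proved an analogous result
for functions of bounded $n$-variation. The selection of balls in the proof is
the local ratio technique of combinatorial optimization~\cite{LocalRatio}.

\begin{theorem}\label{thm:measure}
A function $f$ belongs to $JN_p(\Omega)$ if and only if there is a finite Borel
measure $\nu$ such that
\[
\mu(B)\,\omega_1(f,B)^p\le\nu(B)\qquad\text{for every ball }B\subset\Omega .
\]
The infimum of $\nu(X)$ over such measures is comparable to
$\|f\|_{JN_p(\Omega)}^p$.
\end{theorem}

\begin{proof}
Sufficiency is clear. For necessity, let $a(B)=\mu(B)\omega_1(f,B)^p$ and
$K=\|f\|^p_{JN_p(\Omega)}$. First consider balls $B_1,\dots,B_N\subset\Omega$
ordered by nondecreasing radius. Define recursively
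\[
w_k=\max\Big\{0,\;a(B_k)-\sum_{j<k,\ B_j\cap B_k\ne\emptyset}w_j\Big\},
\]
and let $\nu_N$ have mass $w_k$ at the center of $B_k$. Then
$a(B_k)\le\nu_N(2B_k)$. Going from $k=N$ down to $k=1$, select $B_k$ if $w_k>0$
and $B_k$ is disjoint from the balls already selected. Every $B_j$ with $w_j>0$
meets a selected $B_k$ with $k\ge j$. Therefore
\[
\nu_N(X)\le\sum_{k\text{ selected}}\ \sum_{j\le k,\ B_j\cap B_k\ne\emptyset}w_j
=\sum_{k\text{ selected}}a(B_k)\le K.
\]

Let $\mathcal F$ consist of the balls in $\Omega$ with rational radii and
centers in a fixed countable dense set. Exhaust $\mathcal F$ by finite families
and pass to a weak$^*$ limit. As closed balls are compact, we obtain a measure
$\nu$ with $\nu(X)\le K$ and $a(B')\le\nu(3B')$ for $B'\in\mathcal F$. For any
ball $B\subset\Omega$ there is $B'\in\mathcal F$ with $\frac18B\subset B'$ and
$3B'\subset B$. Hence $\mu(B)\omega_1(f,\frac18B)^p\le Ca(B')\le C\nu(B)$. It
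follows that $\|f\|^p_{JN^{1/8}_{p,1}(B)}\le C\nu(B)$ for all $B\subset\Omega$,
and~\eqref{eq:local} gives $a(B)\le C\nu(B)$.
\end{proof}

\section{Construction of functions in $JN^\lambda_{p,q}$}

In this section $X$ has no isolated points, $\lambda,\lambda'\ge1$ and
$0<q,q'<p$. We also fix $\theta\in\{\frac12,1\}$, where \emph{$\theta=1$ is
allowed only if $X$ is complete and has null spheres}. We reduce the
construction of a function in $JN^\lambda_{p,q}\setminus JN^{\lambda'}_{p,q'}$
to finding the following local objects.

\begin{definition}\label{def:block}
Let $U$ be a ball and $\alpha,\beta>0$. An \emph{$(\alpha,\beta)$-block in $U$}
consists of a Lipschitz function $g$ that vanishes outside $U$ and has
$\|g\|_p\le1$, a ball $B$ with $\lambda'B\subset U$ and $r_B\le r_U$, a
probability measure $\nu\ll\mu$ concentrated on $U$, and a Borel measure $\rho$,
such that
\begin{enumerate}[(i)]
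\item $\dist(\supp\nu,B)>0$,
\item $\mu(B')\,\omega_q(g,\lambda B')^p\le\nu(\theta B')+\rho(B')$ for every
ball $B'\subset X$,
\item $\rho(X)\le\alpha$ and $\mu(B)\,\omega_{q'}(g,\lambda'B)^p\ge\beta$.
\end{enumerate}
\end{definition}

\begin{remark}
It is enough to have $0<\nu(X)\le A$ and (ii) with the right-hand side
multiplied by $A$, for some $A\ge1$. Indeed, replacing $g$ by $A^{-2/p}g$ and
$\nu$ by $\nu/\nu(X)$ then gives an $(\alpha,A^{-2}\beta)$-block. We use this
normalization without further mention.
\end{remark}

For $I\subset(0,\infty)$, let $N(g,I)$ be the seminorm of $g$ in
$JN^\lambda_{p,q}(X)$ computed only with balls whose radii lie in $I$. Define
$N'(g,I)$ in the same way for $JN^{\lambda'}_{p,q'}(X)$.

\begin{lemma}\label{lem:scales}
Let $U_0$ be a ball and let $g$ vanish outside $U_0$.
\begin{enumerate}[(i)]
\item If $g$ is Lipschitz, then $N(g,(0,\delta))\to0$ as $\delta\to0$.
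\item For $R>0$ we have $N(g,[R,\infty))\le C_R\|g\|_q$, with $C_R$ independent
of $g$.
\end{enumerate}
The same holds for $N'$, with $q'$ in place of $q$.
\end{lemma}

\begin{proof}
Only balls $B$ for which $\lambda B$ meets $U_0$ contribute. If $g$ is
$L$-Lipschitz and $r_B<\delta\le1$, these balls lie in a fixed bounded set and
$\omega_q(g,\lambda B)\le L\lambda\delta$. This proves (i). If $r_B\ge R$, then
$\mu(\lambda B)\ge m$ for some $m>0$ depending only on $R$, $U_0$ and $c_\mu$.
Thus $\omega_q(g,\lambda B)\le\min\{M_qg,m^{-1/q}\|g\|_q\}$ on $B$, and (ii)
follows from~\eqref{eq:tail}.
\end{proof}

\begin{theorem}\label{thm:construction}
Let $\sum_n\alpha_n<\infty$ and $\sum_n\beta_n=\infty$. Assume that for every
$n$ there is an $(\alpha_n,\beta_n)$-block in every ball of $X$. Then for every
nonempty open set $\Omega$ there is $f\in JN^\lambda_{p,q}(X)$ that does not
belong to $JN^{\lambda'}_{p,q'}(\Omega)$.
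\end{theorem}

\begin{proof}
Fix a ball $U_0\subset\Omega$ and let $Q=\max\{1,q,q'\}<p$. We write $E^t$ for
the open $t$-neighborhood of a set $E$. Let $\nu_0$ be the unit mass at the
center of $U_0$, and put $Z_0=X\setminus U_0$ and $\delta_0=\eta_0=1$.

\emph{The inductive step.} Suppose that we have numbers
$\delta_{n-1},\eta_{n-1}>0$, a set $Z_{n-1}\supset Z_0$, and a probability
measure $\nu_{n-1}$ with $\dist(\supp\nu_{n-1},Z_{n-1})>0$. The distance to the
empty set is understood to be infinite. Choose $0<\zeta<\eta_{n-1}/4$ so that
$2\zeta$ is less than this distance. Let $\{x_j\}$ be a maximal
$\zeta$-separated subset of $\supp\nu_{n-1}$; it is finite. Partition the
support into Borel sets $P_j\subset B(x_j,\zeta)$, and let
$m_j=\nu_{n-1}(P_j)$. Set
\[
R_n=\min\{\delta_{n-1},\,\zeta/(4\lambda),\,\zeta/(4\lambda')\}.
\]
For $0<\varepsilon<R_n$, the balls $U_j=B(x_j,\varepsilon)$ are at distance at
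least $\zeta/2$ from each other and from $Z_{n-1}$. Take an
$(\alpha_n,\beta_n)$-block $(g_{n,j},B_{n,j},\nu_{n,j},\rho_{n,j})$ in each
$U_j$, and define
\[
g_n=\sum_jm_j^{1/p}g_{n,j},\qquad
\nu_n=\sum_jm_j\nu_{n,j},\qquad
\rho_n=\sum_jm_j\rho_{n,j}.
\]
Then $\nu_n$ is a probability measure, $\rho_n(X)\le\alpha_n$, and the support
of $\nu_n$ has positive distance from $Z_n=Z_{n-1}\cup\bigcup_jB_{n,j}$.

Since $\|g_n\|_p\le1$, we have $\|g_n\|_Q\le\mu(\bigcup_jU_j)^{1/Q-1/p}$, which
tends to zero with $\varepsilon$. We first fix $\varepsilon$ small, using
Lemma~\ref{lem:scales}(ii). We then choose $\delta_n>0$ smaller than the radii
of all $B_{n,j}$, using Lemma~\ref{lem:scales}(i). With $I_n=[\delta_n,R_n)$
and $I_n^c=(0,\infty)\setminus I_n$, we can arrange that
\begin{equation}\label{eq:small}
\|g_n\|_Q+N(g_n,I_n^c)+N'(g_n,I_n^c)\le2^{-n}.
\end{equation}
The radii of the balls $B_{n,j}$ lie in $I_n$.

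If $r_B<R_n$, then $\lambda B$ meets at most one $U_j$. Hence
Definition~\ref{def:block}(ii) gives
\begin{equation}\label{eq:dominate}
\mu(B)\,\omega_q(g_n,\lambda B)^p\le\nu_n(\theta B)+\rho_n(B),\qquad r_B\in I_n.
\end{equation}
If $P_j$ meets a Borel set $E$, then $U_j\subset E^{2\zeta}$. Therefore
\begin{equation}\label{eq:transport}
\nu_{n-1}(E)\le\nu_n(E^{\eta_{n-1}/2}).
\end{equation}

Finally, we choose $0<\eta_n\le\frac12\min\{\eta_{n-1},\delta_n\}$ so that
\begin{equation}\label{eq:shrink}
\sum_i\nu_n\big(\theta B(y_i,r_i)\big)
\le\sum_i\nu_n\big(B(y_i,r_i-\eta_n)\big)+2^{-n}
\end{equation}
for all families of disjoint balls $B(y_i,r_i)$ with $r_i\in I_n$. This is
automatic for $\theta=1/2$. Let $\theta=1$. By doubling, the number of balls of
such a family that meet $U_0$ is bounded independently of the family. By
Lemma~\ref{lem:spheres} and the compactness of closed balls,
$(y,r)\mapsto\nu_n(B(y,r))$ is uniformly continuous on
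$X\times[\delta_n/2,R_n]$. Hence~\eqref{eq:shrink} holds for small $\eta_n$.
This completes the inductive step.

\emph{Separation of scales.} Let $f=\sum_ng_n$. The series converges in
$L^Q(X)$ by~\eqref{eq:small}, and the intervals $I_n$ are disjoint. Let
$\{B_i\}$ be a finite family of disjoint balls. Put $f_i=g_n$ if
$r_{B_i}\in I_n$, and $f_i=0$ if there is no such $n$. Let
$\kappa=\min\{1,q,q'\}$. By~\eqref{eq:triangle}, Minkowski's inequality in
$\ell^{p/\kappa}$ and~\eqref{eq:small},
\begin{equation}\label{eq:error}
\Big(\sum_i\mu(B_i)\,\omega_q(f-f_i,\lambda B_i)^p\Big)^{\kappa/p}
\le\sum_nN(g_n,I_n^c)^\kappa\le C.
\end{equation}
The same estimate holds with $q'$ and $\lambda'$.

\emph{The upper bound.} Iterating~\eqref{eq:transport} gives
$\nu_n(E)\le\nu_k(E^{\eta_n})$ for $k\ge n$, and in particular
$\nu_n(B(y,r-\eta_n))\le\nu_k(B(y,r))$. Take $k$ larger than every $n$ for
which $I_n$ contains some $r_{B_i}$. Then~\eqref{eq:dominate}
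and~\eqref{eq:shrink} yield
\[
\sum_i\mu(B_i)\,\omega_q(f_i,\lambda B_i)^p
\le\sum_i\nu_k(B_i)+\sum_n(2^{-n}+\alpha_n)\le2+\sum_n\alpha_n .
\]
Together with~\eqref{eq:error}, this shows that $f\in JN^\lambda_{p,q}(X)$.

\emph{The lower bound.} The balls $B_{n,j}$ of all generations are pairwise
disjoint, because $B_{n,j}$ avoids $Z_{n-1}$. Moreover,
$\lambda'B_{n,j}\subset\Omega$, and $g_n=m_j^{1/p}g_{n,j}$ on $\lambda'B_{n,j}$.
We apply Definition~\ref{def:block}(iii) and the analogue of~\eqref{eq:error}
to the first $k$ generations. This gives
\[
\sum_{n\le k}\beta_n
\le\sum_{n\le k}\sum_j\mu(B_{n,j})\,\omega_{q'}(g_n,\lambda'B_{n,j})^p
\le C\big(\|f\|^p_{JN^{\lambda'}_{p,q'}(\Omega)}+1\big).
\]
Letting $k\to\infty$ finishes the proof.
\end{proof}

\section{Classification of $JN^\lambda_{p,q}$ with overlapping balls}

We begin with the dependence on $q$. The block is a narrow bump placed in
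$\lambda'B\setminus B$.

\begin{theorem}\label{thm:spike}
Assume that $X$ has no isolated points. Let $\Omega$ be a nonempty open set,
$\lambda>0$, $\lambda'>1$ and $0<q<q'<p$. Then there is
$f\in JN^\lambda_{p,q}(X)$ that does not belong to $JN^{\lambda'}_{p,q'}(\Omega)$.
\end{theorem}

\begin{proof}
We may assume that $\lambda\ge1$, and we take $\theta=1/2$. Let $U$ be a ball
with center $z$, and let $b=(\lambda'-1)/4$. For $x\ne z$ put
\[
r=\frac{d(x,z)}{1+2b},\qquad B=B(x,r),\qquad V=B(z,br).
\]
Then $V\subset\lambda'B$ and $\dist(V,B)\ge br$. We choose $x$ so close to $z$
that $\lambda'B\subset U$ and $r\le r_U$. By doubling,
$\mu(\frac12V)\ge c_0\mu(B)$ with $0<c_0\le1$ depending only on $c_\mu$ and
$\lambda'$.

Let $0<\sigma\le c_0$. Since $\mu(\{z\})=0$, repeated halving of the radius
gives $t\le br/2$ with
\[
c_\mu^{-1}\sigma\mu(B)\le\mu(B(z,t))\le\sigma\mu(B).
\]
Let $h=(\sigma\mu(B))^{-1/p}$. Take a Lipschitz function $0\le g\le h$ that
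equals $h$ on $B(z,t/2)$ and vanishes outside $B(z,t)$. Then $\|g\|_p\le1$ and
$\|g\|_q^p\le(\sigma\mu(B))^{p/q-1}$. Define
\[
d\nu=(M_qg)^p\chi_V\dmu,\qquad d\rho=(M_qg)^p\chi_{X\setminus V}\dmu .
\]
We have $0<\nu(X)\le C$, and Definition~\ref{def:block}(i) holds. Condition
(ii), with the constant $c_\mu$, follows by integrating~\eqref{eq:max} over
$\frac12B'$.

A ball that meets both $B(z,t)$ and $X\setminus V$ has radius at least $br/4$,
and hence measure at least $c\mu(B)$. Thus~\eqref{eq:tail} and~\eqref{eq:two}
give
\[
\rho(X)\le C\sigma^{p/q-1},\qquad
\mu(B)\,\omega_{q'}(g,\lambda'B)^p\ge c\,\sigma^{p/q'-1}.
\]
The constants do not depend on $U$ or $\sigma$. Choose
$\sigma=c_0n^{-1/(p/q'-1)}$. Then $\beta_n=c/n$, while $\alpha_n$ is summable
because $p/q-1>p/q'-1>0$. Theorem~\ref{thm:construction} applies.
\end{proof}

\begin{corollary}\label{cor:Lp}
Assume that $X$ has no isolated points, and let $\Omega$ be a nonempty open set.
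\begin{enumerate}[(i)]
\item Every space $JN^\lambda_{p,q}(\Omega)$, and in particular $JN_p(\Omega)$,
is strictly larger than $L^p(\Omega)+\R$.
\item If $\lambda'>1$, then no space $JN^\lambda_{p,0,s}(\Omega)$ is contained
in a space $JN^{\lambda'}_{p,q'}(\Omega)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $q<q'<p$ and recall that
$L^p(\Omega)+\R\subset JN^2_{p,q'}(\Omega)$. For (ii), take $0<q<q'$ and recall
that $JN^\lambda_{p,q}(\Omega)\subset JN^\lambda_{p,0,s}(\Omega)$. In both
cases the claim follows from Theorem~\ref{thm:spike}.
\end{proof}

To distinguish different values of $\lambda$, we need a ball that does not
contain another ball of much larger radius. This is not automatic in a geodesic
space, as metric trees show, so we choose the ball extremally.

\begin{lemma}\label{lem:extremal}
Let $X$ be geodesic, $1\le\lambda<\tau$, and $0<\delta<1/2$ with
$\tau(1-\delta)^2\ge\lambda$. If $B(x_0,t)\ne X$, then there is a ball
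$H=B(x,r)\subset B(x_0,t)$ with $r\le2t$ such that
\[
\mu(B')\le C\mu\big(B'\setminus(1-\delta)H\big)
\]
for every ball $B'$ with $\lambda B'\not\subset\tau H$. The constant depends
only on $c_\mu$ and $\delta$.
\end{lemma}

\begin{proof}
Let $R$ be the supremum of the radii of the balls contained in $B(x_0,t)$.
There is a point at distance exactly $t$ from $x_0$, and so $R\le2t$. Choose
$H=B(x,r)\subset B(x_0,t)$ with $r\ge(1-\delta)R$. Let $B'=B(y,\varrho)$ satisfy
$\lambda B'\not\subset\tau H$.

We claim that $(1-\delta)B'\not\subset H$. Otherwise $(1-\delta)\varrho\le R$,
and hence $r\ge(1-\delta)^2\varrho$. A geodesic from $y$ to any
$u\notin\tau H$ contains a point $v$ with $d(x,v)=r$. Since $v\notin H$,
\[
d(y,u)=d(y,v)+d(v,u)\ge(1-\delta)\varrho+(\tau-1)r
\ge\tau(1-\delta)^2\varrho\ge\lambda\varrho .
\]
This means that $\lambda B'\subset\tau H$, a contradiction.

If $(1-\delta)B'$ does not meet $H$, the lemma follows from doubling. Otherwise
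this connected set contains a point $v$ with $d(x,v)=r$. The ball
$V=B(v,\delta\min\{\varrho,r\})$ lies in $B'\setminus(1-\delta)H$. Its measure
is at least $c\mu(B')$ if $\varrho\le r$, and at least $c\mu(H)$ if $\varrho>r$.
In both cases $\mu(B'\cap H)\le C\mu(V)$, which proves the lemma.
\end{proof}

We are ready for the classification theorem. It includes the classical setting
of cubes, which are the balls of the maximum norm in $\R^n$.

\begin{theorem}\label{thm:classification}
Let $X$ be geodesic and let $\Omega$ be a nonempty open set. Let
$\lambda,\lambda'>0$, $0<q,q'<p$ and $0<s\le1/2$.
\begin{enumerate}[(i)]
\item $JN^\lambda_{p,q}(\Omega)\subset JN^{\lambda'}_{p,q'}(\Omega)$ if and
only if either $\lambda'\le1$, or $\lambda'\le\lambda$ and $q'\le q$.
\item $JN^\lambda_{p,0,s}(\Omega)\subset JN^{\lambda'}_{p,q'}(\Omega)$ if and
only if $\lambda'\le1$.
\end{enumerate}
\end{theorem}

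\begin{proof}
The stated inclusions follow from Lemma~\ref{lem:inclusions} and
Corollary~\ref{cor:same}. By Theorem~\ref{thm:spike} and
Corollary~\ref{cor:Lp}, it remains to disprove the inclusion in (i) when
$\lambda'>\max\{1,\lambda\}$. We may assume that $\lambda\ge1$. We take
$\theta=1$, as Lemma~\ref{lem:spheres} allows. Let $\tau=(\lambda+\lambda')/2$,
and fix $0<\delta<1/4$ with
\[
\tau(1-\delta)^2\ge\lambda,\qquad\tau+2\delta\le\lambda'(1-2\delta).
\]

Let $U$ be a ball with center $x_0$. For small $t$, let $H=B(x,r)$ be given by
Lemma~\ref{lem:extremal}. If $t$ is small enough, then $r\le r_U$,
$\lambda'H\subset\frac12U$, and there is $z$ with $d(x,z)=(\tau+\delta)r$. Put
$B=(1-2\delta)H$. Then $B(z,\delta r)\subset\lambda'B\setminus\tau H$. Let
$h=\mu(\lambda'B)^{-1/p}$. Take a Lipschitz function $0\le g\le h$ that equals
$h$ on $B(z,\delta r/2)$ and vanishes outside $B(z,\delta r)$. Then
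$\|g\|_p\le1$. Define
\[
d\nu=(M_qg)^p\chi_{U\setminus(1-\delta)H}\dmu,\qquad
d\rho=(M_qg)^p\chi_{X\setminus U}\dmu .
\]
Again $0<\nu(X)\le C$, and Definition~\ref{def:block}(i) holds.

If $\lambda B'\subset\tau H$, then $\omega_q(g,\lambda B')=0$. Otherwise
Lemma~\ref{lem:extremal} and~\eqref{eq:max} give
\[
\mu(B')\,\omega_q(g,\lambda B')^p
\le C\int_{B'\setminus(1-\delta)H}(M_qg)^p\dmu
= C\big(\nu(B')+\rho(B')\big).
\]
A ball that meets both $\frac12U$ and $X\setminus U$ has measure at least
$c\mu(U)$. By~\eqref{eq:tail} and~\eqref{eq:two},
\[
\rho(X)\le C\Big(\frac{\mu(\lambda'B)}{\mu(U)}\Big)^{p/q-1},\qquad
\mu(B)\,\omega_{q'}(g,\lambda'B)^p\ge c .
\]
The bound for $\rho(X)$ tends to zero with $t$. Hence every ball contains a
$(2^{-n},c)$-block for every $n$, and Theorem~\ref{thm:construction} applies.
\end{proof}

\section{Failure of the John--Str\"omberg theorem for $JN_{p,0,s}$}

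We now return to $\lambda=1$, the definition used in~\cite{M}. A disconnected
ball may contain a very small piece on which a function takes a different
constant value. The integral oscillation notices this piece, while the median
oscillation does not.

\begin{definition}\label{def:disconnected}
We say that $X$ has \emph{disconnected balls} if there is $0<a<1$ with the
following property. For every ball $U$ there are a ball $B_0=B(x,r)$ with
$2B_0\subset U$ and $r\le r_U$, and a partition $B_0=E_1\cup E_2$, such that
\[
x\in E_1,\qquad E_2\cap(1-a)B_0\ne\emptyset,\qquad\dist(E_1,E_2)\ge ar.
\]
\end{definition}

Such a space has no isolated points.

\begin{theorem}\label{thm:failure}
Assume that $X$ is complete and has null spheres and disconnected balls. Then
for every nonempty open set $\Omega$, all $0<q<q'<p$ and all $0<s\le1/2$,
\[
JN_{p,q'}(\Omega)\subsetneq JN_{p,q}(\Omega)\subsetneq JN_{p,0,s}(\Omega).
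\]
\end{theorem}

\begin{proof}
It suffices to prove that the first inclusion is strict, since
$JN_{p,q/2}\subset JN_{p,0,s}$. We construct blocks with
$\lambda=\lambda'=\theta=1$.

Given $U$, take $B_0=B(x,r)=E_1\cup E_2$ as in
Definition~\ref{def:disconnected}. Then $aB_0\subset E_1$, and $E_2$ contains a
ball of radius $ar$. Hence $\mu(aB_0)$ and $\mu(E_2)$ are at least
$c_0\mu(B_0)$, where $c_0$ depends only on $a$ and $c_\mu$. The function
$t\mapsto\mu(E_2\cap B(x,t))$ is continuous and vanishes at $t=ar$. For
$0<\sigma\le c_0/3$, we can therefore choose $ar<t<t'<r$ with
\[
\mu(E_2\cap B(x,t))=\sigma\mu(B_0),\qquad
\mu(E_2\cap B(x,t'))=2\sigma\mu(B_0).
\]
Let $B=B(x,t)$, $S=E_2\cap B(x,t')$ and $h=\mu(2B_0)^{-1/p}$. Take a Lipschitz
function $0\le g\le h$ that equals $h$ where $\dist(\cdot,E_2)\le ar/2$ and
vanishes where $\dist(\cdot,E_2)\ge ar$. It vanishes on $E_1$ and outside
$2B_0$. Thus $\|g\|_p\le1$ and
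\[
g=h\chi_S+\tilde g,\qquad\text{where }\tilde g=g\chi_{X\setminus B(x,t')}.
\]
Define
\[
d\nu=\tilde g^{\,p}\dmu,\qquad d\rho=\sigma^{p/q-1}h^p\chi_S\dmu .
\]
Then $\dist(\supp\nu,B)\ge t'-t$. Moreover, $0<\nu(X)\le1$, because
$E_2\setminus S$ has positive measure.

We verify Definition~\ref{def:block}(ii). For every ball $B'$, H\"older's
inequality gives $\mu(B')\omega_q(\tilde g,B')^p\le\nu(B')$. This settles the
case $B'\cap S=\emptyset$. If $B'$ meets $S$ and $r_{B'}\le ar/4$, then $g$ is
constant on $B'$. In the remaining case $\mu(B')\ge c\mu(B_0)$, and so
\[
\mu(B')\,\omega_q(h\chi_S,B')^p
\le h^p\mu(S\cap B')\Big(\frac{\mu(S\cap B')}{\mu(B')}\Big)^{p/q-1}
\le C\rho(B').
\]
By~\eqref{eq:triangle}, condition (ii) holds with a constant.

Finally, $g=0$ on $aB_0\subset B$ and $g=h$ on $E_2\cap B$. Using~\eqref{eq:two},
we get
\[
\rho(X)\le2\sigma^{p/q},\qquad\mu(B)\,\omega_{q'}(g,B)^p\ge c\,\sigma^{p/q'}.
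\]
The choice $\sigma=\frac13c_0n^{-q'/p}$ gives $\alpha_n=Cn^{-q'/q}$ and
$\beta_n=c/n$. The claim follows from Theorem~\ref{thm:construction}.
\end{proof}

\begin{corollary}\label{cor:cantor}
Let $X\subset\R$ be a compact set with no isolated points and empty interior,
equipped with the Euclidean distance and any doubling measure. Then the
conclusion of Theorem~\ref{thm:failure} holds.
\end{corollary}

\begin{proof}
Spheres are finite, and hence null. Arbitrarily close to any point of $X$ there
are both endpoints $x<z$ of a bounded component of $\R\setminus X$. The ball
$B(x,2(z-x))$ splits into its parts to the left and to the right of this
component. Thus Definition~\ref{def:disconnected} holds with $a=1/4$.
\end{proof}

The failure does not require $X$ to be disconnected. We create disconnected
balls in an arbitrary geodesic space by inserting sparse shortcuts. Metrics
with shortcuts have been used for other purposes by Le Donne, Li and
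Rajala~\cite{LLR}.

\begin{theorem}\label{thm:perturbation}
Let $(X,d,\mu)$ be geodesic and $0<\varepsilon<1/2$. There is a metric $d'$
with $(1-\varepsilon)d\le d'\le d$ such that the conclusion of
Theorem~\ref{thm:failure} holds in $(X,d',\mu)$.
\end{theorem}

\begin{proof}
We choose points $x_k\ne z_k$ and numbers $t_k$ inductively. Write
$r_k=d(x_k,z_k)$ and $F_k=\{x_1,z_1,\dots,x_k,z_k\}$. The point $x_k\notin F_{k-1}$
is taken from the $k$th member of a countable base of nonempty open sets. For
$k\ge2$, the point $z_k$ is so close to $x_k$ that
\[
4r_k\le\dist(x_k,F_{k-1}),\qquad r_k\le t_{k-1}/20.
\]
We then choose $0<t_k\le r_k$ so that
\begin{equation}\label{eq:BC}
\mu(\{y:\dist(y,F_k)<2t_k\})\le2^{-k}.
\end{equation}
Every tail of the sequence $(x_k)$ is dense, $r_k\to0$, and
$\sum_{j>k}r_j\le t_k/10$.

Let $d_k(x,y)$ be the infimum of the costs of finite chains from $x$ to $y$. A
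step between $u$ and $v$ costs $d(u,v)$, except that a step between $x_j$ and
$z_j$ with $j\le k$ costs $(1-\varepsilon)r_j$. Then $d_k$ is a metric and
$(1-\varepsilon)d\le d_k\le d$. It suffices to consider chains of distinct
points, and such a chain uses each shortcut at most once. Hence
$d_k-\varepsilon r_{k+1}\le d_{k+1}\le d_k$. The limit $d'=\lim_kd_k$ is a
metric with $(1-\varepsilon)d\le d'\le d$ and
\begin{equation}\label{eq:dk}
d_k-\varepsilon t_k/10\le d'\le d_k .
\end{equation}
The space $(X,d',\mu)$ is complete and doubling. We verify the other two
assumptions of Theorem~\ref{thm:failure}.

\emph{Disconnected balls.} Let $B_0$ be the $d'$-ball with center $x_k$ and
radius $r=(1-0.75\varepsilon)r_k$. If $y\in B_0$, then
$d_k(x_k,y)<(1-0.65\varepsilon)r_k$ by~\eqref{eq:dk}. A chain from $x_k$ of
cost less than $r_k$ stays within $d$-distance $2r_k$ of $x_k$, and so it uses
no earlier shortcut. Therefore
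\[
d_k(x_k,y)=\min\{d(x_k,y),\,(1-\varepsilon)r_k+d(z_k,y)\}.
\]
It follows that $B_0$ is the union of
\begin{align*}
E_1&=\{y\in B_0:d(x_k,y)<(1-0.65\varepsilon)r_k\},\\
E_2&=\{y\in B_0:d(z_k,y)<0.35\,\varepsilon r_k\}.
\end{align*}
These sets are at $d$-distance at least $0.3\,\varepsilon r_k$, and hence at
$d'$-distance at least $\varepsilon r/8$. Also,
$d'(x_k,z_k)\le(1-\varepsilon)r_k<(1-\varepsilon/8)r$. Thus
Definition~\ref{def:disconnected} holds with $a=\varepsilon/8$.

\emph{Null spheres.} Let $\Sigma=\{y:d'(x,y)=\varrho\}$ with $\varrho>0$.
By~\eqref{eq:BC} and the Borel--Cantelli lemma, almost every $y\in\Sigma$
satisfies $\dist(y,F_k\cup\{x\})\ge2t_k$ for all large $k$. Fix such $y$ and
$k$. Considering the last point of a chain that lies in $F_k\cup\{x\}$, we find
$e$ in this finite set with $d_k(x,y)=d_k(x,e)+d(e,y)$. Let $v$ be the point at
distance $t_k$ from $y$ on a $d$-geodesic to $e$. By~\eqref{eq:dk},
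\[
d'(x,v)\le d_k(x,y)-t_k\le\varrho-0.9\,t_k .
\]
The $d$-ball $B(v,t_k/2)$ thus misses $\Sigma$, and it lies in $B(y,2t_k)$.
Since $t_k\to0$, the point $y$ is not a density point of $\Sigma$ in
$(X,d,\mu)$. Hence $\mu(\Sigma)=0$.
\end{proof}

By Corollary~\ref{cor:same}, the spaces that are distinct for $d'$ all coincide
for $d$. Hence, unlike BMO, these spaces are not determined by the bi-Lipschitz
class of the metric. Moreover, no bi-Lipschitz invariant assumption that holds
in some geodesic space can replace the Boman condition
in~\cite[Corollary~5.4]{M}.

\end{document}
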